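# Boundaries of graphs with an excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which graphs carry a random walk with a high-dimensional Martin boundary. If a locally finite graph has no infinite clique minor, then for every transient nearest-neighbour Markov chain on it, the Martin boundary over each end consists of a subset of a finite-dimensional simplex and a subset of a line. If the graph has such a minor, then for suitable conductances the Martin boundary contains a copy of every compact metric space. A boundary of dimension at least $k$ occurs if and only if $K_{k+1,\infty}$ is a minor. For $K_t$-minor-free graphs this gives the sharp bound $t-3$. We assume nothing about degrees, ends or reversibility.

We also show that, in the absence of an infinite clique minor, two independent walks conditioned on the same minimal boundary point meet infinitely often. Finally, the Poisson boundary of a transient bounded degree circle packing, with any number of ends, is at most two-to-one over its set of accumulation points.

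## 1. Introduction

The harmonic functions of a transient Markov chain record the ways in which it can escape to infinity. The bounded ones are encoded by a measure space, the Poisson boundary, and the positive ones by a compact metric space, the Martin boundary. For a nearest-neighbour chain on a locally finite tree, the Martin boundary is the space of ends, whatever the transition probabilities are [19]. On other graphs it can depend heavily on the chain, and one would like to know how much of it is dictated by the graph.

For planar graphs the expected answer is a circle. Benjamini and Schramm [5, 6] used circle packings and square tilings to show that transient bounded degree planar graphs have nonconstant bounded harmonic functions. Angel, Barlow, Gurel-Gurevich and Nachmias [2] proved that if such a graph is a one-ended triangulation, then the circle bounding its packing is both its Poisson and its Martin boundary. Georgakopoulos [12] identified the Poisson boundary through the square tiling. Hutchcroft and Peres [15] gave a common treatment of the two embeddings, which for the Poisson boundary also covers irreversible chains and graphs roughly isometric to planar ones. The Poisson boundary of unimodular hyperbolic triangulations was identified in [3].

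All of these results rest on a drawing of the graph. We show that the low dimension of the boundary is due to a much weaker, purely combinatorial property, and that this property is also necessary.

Throughout, $G=(V,E)$ is infinite, connected and locally finite. A *chain on $G$* is an irreducible transient Markov chain on $V$ such that $p(x,y)>0$ only when $x$ and $y$ are equal or adjacent. Fix a root $o$, let $g=\sum_{n\ge0}p^n$ be the Green function, and put
$$M_y(x)=\frac{g(x,y)}{g(o,y)}.$$
The *Martin boundary* $\mathcal M$ is the set of pointwise limits of $M_{y_n}$ over sequences $y_n$ that leave every finite set. Its elements are positive harmonic functions. Such a function is *minimal* if every positive harmonic function below it is a multiple of it. We write $\mathcal Z\subset\mathcal M$ for the set of minimal points.

Every point of $\mathcal M$ lies over a unique end of $G$ (see Corollary 2.3). We write $\mathcal M_\omega$ and $\mathcal Z_\omega$ for the parts of $\mathcal M$ and $\mathcal Z$ over the end $\omega$. Minimal functions are linearly independent, so the convex hull $\operatorname{conv}F$ of a finite set $F\subset\mathcal Z$ is a simplex.

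A graph $H$ is a *minor* of $G$ if there are disjoint connected sets of vertices of $G$, one for each vertex of $H$, such that the sets belonging to adjacent vertices are joined by an edge. These sets may be infinite. We write $K_\infty$ for the countably infinite clique, and $K_{k,\infty}$ for the complete bipartite graph with $k$ vertices on one side and countably many on the other.

**Theorem 1.1.** *Suppose that $G$ has no $K_\infty$ minor, and let $\omega$ be an end. There is $N=N(G,\omega)$ such that for every chain on $G$ there is a set $F\subset\mathcal Z_\omega$, with $|F|\le N$, for which:*

1. *$\mathcal M_\omega\setminus\operatorname{conv}F$ is homeomorphic to a subset of $\mathbb R$;*
2. *every point of $\mathcal M_\omega\setminus\operatorname{conv}F$ is a convex combination of at most two minimal functions.*

*If $G$ has no $K_t$ minor, one may take $N=4(t+1)^2$.*

Excluding a smaller minor gives more. By dimension we mean topological dimension.

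**Theorem 1.2.** *Let $k\ge1$ and suppose that $G$ has no $K_{k+1,\infty}$ minor. Then for every chain on $G$:*

1. *every point of $\mathcal M$ is a convex combination of at most $k$ minimal functions;*
2. *$|\mathcal Z_\omega|\le k$ for all but countably many ends $\omega$;*
3. *$\dim\mathcal M\le k-1$;*
4. *if $k=2$, and in particular if $G$ is planar, every $\mathcal M_\omega$ is homeomorphic to a closed subset of the circle.*

In this generality one cannot ask for the whole circle, as a biased walk on a half-line shows. Thus Theorem 1.2 does not replace the exact identification in [2]. The hypotheses of both theorems, however, cannot be weakened.

**Theorem 1.3.** *If $G$ has a $K_{k+1,\infty}$ minor, $k\ge 1$, then there are positive conductances on its edges for which the random walk is transient and $\mathcal M$ contains a copy of $[0,1]^k$. If $G$ has a $K_\infty$ minor, the same holds with the Hilbert cube $[0,1]^{\mathbb N}$.*

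Every compact metric space embeds in the Hilbert cube. Together the three theorems give the following.

**Corollary 1.4.**

1. *$G$ has no $K_\infty$ minor if and only if, for every chain on $G$, all connected components of $\mathcal M$ are finite-dimensional.*
2. *For $k\ge1$, some chain on $G$ has $\dim\mathcal M\ge k$ if and only if $G$ has a $K_{k+1,\infty}$ minor.*
3. *For $t\ge3$, the largest dimension of the Martin boundary of a chain on a graph with no $K_t$ minor is $t-3$.*

For the upper bound in (3), note that $K_t$ is a minor of $K_{t-1,\infty}$. For the lower bound, take $t-2$ disjoint rays and, for each $n$, add a vertex joined to the $n$th vertex of every ray. This graph has a $K_{t-2,\infty}$ minor, and it has no $K_t$ minor because its treewidth is at most $t-2$. The same example shows that the simplex in Theorem 1.1 is needed.

### 1.1. The Poisson boundary

The Poisson boundary is the set $\mathcal Z$ with the law of the limit of the chain, so the results above describe it as well. Its points can also be recognized from the trajectories alone. For a positive harmonic function $h$, the *$h$-process* is the chain with transition probabilities $p(x,y)h(y)/h(x)$. For $\alpha\in\mathcal Z$, the $\alpha$-process is the chain conditioned to converge to $\alpha$.

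**Theorem 1.5.** *Consider a chain on a graph with no $K_\infty$ minor, and let $\alpha,\beta\in\mathcal Z$. An $\alpha$-process and an independent $\beta$-process almost surely share infinitely many vertices if $\alpha=\beta$, and finitely many otherwise. In particular, all bounded harmonic functions are constant if and only if two independent trajectories almost surely share infinitely many vertices.*

For planar graphs, the equivalence of the Liouville and intersection properties is due to Benjamini, Curien and Georgakopoulos [4].

Our last result concerns circle packings with arbitrarily many ends. We identify each vertex with the centre of its circle. An event is *invariant* if it is unchanged by the time shift.

**Theorem 1.6.** *Let $G$ be the tangency graph of a circle packing in a bounded part of the plane, and suppose that $G$ is transient and has bounded degrees. The simple random walk converges almost surely to a point $X_\infty$ of the plane, whose law has no atoms. There is an invariant event $\mathcal E$ such that every bounded harmonic function has the form*
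$$h(v)=\mathbb E_v\big[f_1(X_\infty)\mathbf 1_{\mathcal E}+f_2(X_\infty)\mathbf 1_{\mathcal E^c}\big]$$
*with $f_1,f_2$ bounded and Borel.*

The convergence statement goes back to [5]. The new point is that at most one bit of information is missing from $X_\infty$. For one-ended triangulations packed in the disc, nothing is missing [2]. The corresponding question for Brownian motion in plane domains was studied by Bishop [7].

### 1.2. Rough isometries

The results on the Martin boundary survive bounded distortions of the graph, which may well create clique minors.

**Theorem 1.7.** *Let $G'$ be roughly isometric to $G$, and consider a chain on $G'$ whose transition probabilities along edges are bounded away from $0$. If $G$ satisfies the hypothesis of Theorem 1.1 or of Theorem 1.2, then the conclusion of that theorem holds for this chain.*

### 1.3. About the proofs and the organization of the paper

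We represent each minimal function by a ray converging to it. Using trajectories as barriers is a familiar device in the plane [3, 4, 15]. In Section 2 we show that it needs no planarity: whatever finitely many of these rays separate in the graph, their simplex separates in the Martin boundary. This reduces the topology of the boundary to the way in which rays can separate one another.

That is described by the *ray graphs* of Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen [8]. They showed, by means of a pebble game, that without an infinite clique minor a large ray graph consists almost entirely of a path of vertices of degree two. Section 3 gives a self-contained version of their argument in the form we need. In Section 4 we assemble these paths into an order on the boundary and prove Theorems 1.1, 1.2 and 1.7. Theorem 1.3 is proved in Section 5, and Theorems 1.5 and 1.6 in Section 6.

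## 2. Preliminaries

We use the following standard facts; see [11] and [19, Section 24]. The Martin compactification $\widehat V=V\cup\mathcal M$ is compact and metrizable, and $y\mapsto M_y(x)$ extends continuously to it for each $x$. Every positive harmonic function has a unique representation
$$h=\int_{\mathcal Z}\alpha\,d\mu_h(\alpha).$$
The law of the $h$-process started at $o$ is the mixture of the laws of the $\alpha$-processes with respect to $\mu_h/h(o)$. For $\alpha\in\mathcal Z$, the $\alpha$-process converges to $\alpha$ almost surely, and all its invariant events have probability $0$ or $1$. The Poisson boundary is $(\mathcal Z,\mu_1)$.

For the sake of Theorem 1.7, in this section and in Section 4 we also allow *coarse chains*. These are irreducible transient chains on $V$ for which there are $R$ and $c>0$ such that:

- $p(x,y)=0$ whenever $d(x,y)>R$;
- for all adjacent $x,y$ we have $p^n(x,y)\ge c$ for some $n\le R$.

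For a coarse chain, $g(x,y')\ge c\,g(x,y)$ whenever $y,y'$ are adjacent, so $M_{y'}\le c^{-2}M_y$. By minimality,
$$y_n\to\alpha\in\mathcal Z\ \text{ and }\ \sup_n d(y_n,y_n')<\infty\quad\Longrightarrow\quad y'_n\to\alpha. \tag{2.1}$$

A *ray* is a one-way infinite simple path.

**Lemma 2.1.** *For every $\alpha\in\mathcal Z$ there is a ray in $G$ converging to $\alpha$.*

*Proof.* Take a trajectory of the $\alpha$-process that converges to $\alpha$. For a coarse chain, join its successive points by geodesics; this preserves convergence by (2.1). The resulting path visits each vertex finitely often, and its loop erasure is the required ray. ∎

Fix such a ray $R_\alpha$ for each $\alpha\in\mathcal Z$. Two different ones share only finitely many vertices. The next lemma is the link between the graph and the boundary.

**Lemma 2.2 (Separation).** *Let $S\subset\mathcal Z$ and $A\subset V$ be finite, let $B=A\cup\bigcup_{\gamma\in S}R_\gamma$, and let $D$ be a union of components of $G\setminus B$. If $h\in\mathcal M$ is a limit of vertices of $D$, then for $\mu_h$-almost every $\alpha\notin S$ the ray $R_\alpha$ has a tail in $D$.*

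*Proof.* We first show that
$$\text{for $\mu_h$-a.e. $\alpha\notin S$, the $\alpha$-process a.s. stays in $D$ from some time on.} \tag{2.2}$$
Let $B^+=B\cup\{o\}$. For a coarse chain, add to $B^+$ all vertices within distance $R$ of $B$. In both cases the closure of $B^+$ in $\widehat V$ is $B^+\cup S$, and the chain cannot enter $D^+=D\setminus B^+$ from outside except from a vertex of $B^+$.

Let $y_n\in D$ converge to $h$. If infinitely many $y_n$ lie in $B^+$, then $h\in S$ and there is nothing to prove. So assume that $y_n\in D^+$. Splitting a trajectory at its last visit to $B^+$ gives
$$g(x,y_n)\ge\sum_{z\in B^+}g(x,z)\,\ell_n(z),\qquad \ell_n(z)=\sum_{j\ge1}\mathbb P_z(X_j=y_n,\ X_1,\dots,X_j\notin B^+),$$
with equality for $x\notin D^+$. In particular there is equality at $o$, so $m_n(z)=g(o,z)\ell_n(z)/g(o,y_n)$ is a probability measure on $B^+$. Thus $M_{y_n}\ge\sum_z m_n(z)M_z$, with equality off $D^+$.

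Let $m$ be a subsequential weak limit of $m_n$ on the compact set $B^+\cup S$, and put
$$f=\sum_{z\in B^+}m(z)M_z,\qquad h'=h-\sum_{\gamma\in S}m(\gamma)\gamma.$$
Then $h'$ is harmonic and $h'\ge f\ge0$, with $h'=f$ off $D^+$. If $h'=0$, then $\mu_h$ is carried by $S$ and we are done. Otherwise $h'>0$, and $f/h'$ is a bounded supermartingale along the $h'$-process. Its mean at time $j$ is $p^jf(o)/h'(o)$. This tends to $0$, because $f$ is a finite potential. Hence the supermartingale tends to $0$ almost surely. It equals $1$ off $D^+$, so the $h'$-process eventually stays in $D^+$. Since $\mu_h$ and $\mu_{h'}$ agree off $S$, this proves (2.2).

Now take any $\alpha\in\mathcal Z\setminus S$. The ray $R_\alpha$ has a tail in some component $C$ of $G\setminus B$. Applying (2.2) with $h=\alpha$ and $D=C$ shows that the $\alpha$-process eventually stays in $C$. So $R_\alpha$ has a tail in $D$ exactly when the $\alpha$-process eventually stays in $D$. The latter is a Borel condition on $\alpha$, and the lemma follows from (2.2). ∎

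The case $S=\varnothing$ recovers the projection onto the ends, due to Picardello and Woess [18].

**Corollary 2.3.** *All sequences of vertices converging to a given $h\in\mathcal M$ converge to the same end $\pi(h)$. The map $\pi$ is continuous, and $\mu_h$ is carried by $\mathcal Z_{\pi(h)}$.*

*Proof.* Let $A$ be finite. If $h$ lies in the closure of a component $C$ of $G\setminus A$, then $R_\alpha$ has a tail in $C$ for $\mu_h$-almost every $\alpha$. So $C$ is determined by $h$, and the closures of the finitely many components partition $\mathcal M$ into closed, hence open, sets. Letting $A$ increase to $V$ gives all three claims. ∎

## 3. Ray graphs

This section is purely combinatorial. Let $\mathcal R$ be a finite family of rays in an end $\omega$, any two of which share finitely many vertices, and let $\mathcal S\subset\mathcal R$. Two rays that meet $\bigcup\mathcal S$ finitely often are *$\mathcal S$-equivalent* if, for every finite $A$, they have tails in the same component of $G\setminus(A\cup\bigcup\mathcal S)$.

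The *ray graph* $H(\mathcal R)$ has vertex set $\mathcal R$, with $Q$ and $Q'$ adjacent if they are $(\mathcal R\setminus\{Q,Q'\})$-equivalent. These notions depend only on the tails of the rays, so we may always take the rays to be disjoint.

**Lemma 3.1.** *Two rays of $\mathcal R\setminus\mathcal S$ are $\mathcal S$-equivalent if and only if they lie in the same component of $H(\mathcal R)\setminus\mathcal S$. In particular $H(\mathcal R)$ is connected.*

*Proof.* Adjacent vertices of $H(\mathcal R)\setminus\mathcal S$ are $\mathcal S$-equivalent, which gives one direction. For the other, choose a finite set $A$ that meets each ray in an initial segment and witnesses every non-adjacency in $H(\mathcal R)$. A path in $G\setminus(A\cup\bigcup\mathcal S)$ meets a sequence of rays of $\mathcal R\setminus\mathcal S$, and any two distinct rays that it meets in succession are adjacent. ∎

**Lemma 3.2.** *If a vertex of a ray graph has $m$ neighbours, then $G$ has a $K_{m,\infty}$ minor.*

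*Proof.* Let $Q$ be the vertex. Outside any given finite set, choose a path from a tail of $Q$ to each of the $m$ neighbours, avoiding the other rays. These paths, stopped just before they reach the neighbours, together with a segment of $Q$, form a finite connected set adjacent to all $m$ neighbours. Repeating this gives infinitely many disjoint such sets. ∎

A *$q$-siding* in a finite graph $H$ consists of adjacent vertices $v,s$ and disjoint sets $X,Y\subset V(H)\setminus\{v,s\}$, each of size $q$, such that $X\cup\{v\}$ and $Y\cup\{v\}$ are connected.

**Lemma 3.3.** *If some ray graph in $\omega$ has a $q$-siding, then $G$ has a $K_q$ minor. If this holds for every $q$, then $G$ has a $K_\infty$ minor.*

*Proof. Step 1: pebbles.* Let $H$ be connected with a $q$-siding, and place $q$ pebbles on distinct vertices. A move slides a pebble to an adjacent empty vertex. We claim that any two marked pebbles can be brought to adjacent vertices.

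Shifting the pebbles along a path from an occupied vertex outside $X$ to an empty vertex of $X$ increases the number of pebbles in $X$. So we may assume that the pebbles fill $X$. Now repeatedly bring to $v$ the pebble closest to $v$ within $X\cup\{v\}$. Send the first marked pebble to $s$. Send unmarked pebbles into $Y$, filling it in order of decreasing distance from $v$ within $Y\cup\{v\}$. When the second marked pebble reaches $v$, it is adjacent to the first.

*Step 2: frames.* A *$q$-frame* consists of disjoint finite connected sets $B_1,\dots,B_q$ and disjoint rays $Q_1,\dots,Q_q$ in $\omega$, where $Q_i$ starts in $B_i$ and has no other vertex in $\bigcup_jB_j$. Suppose that the $Q_i$ are tails of distinct members of a disjoint family $\mathcal R$. Put pebble $i$ on the member $Q$ containing $Q_i$.

Let $Q'$ be a neighbour of $Q$ in $H(\mathcal R)$. Choose a path from $Q$ to $Q'$ whose interior avoids all rays of $\mathcal R$. We can choose it to avoid $\bigcup_jB_j$, and with its endpoints beyond the last vertices of $Q$ and $Q'$ in $\bigcup_jB_j$. There are two cases.

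- If $Q'$ is empty, add to $B_i$ this path and the segment of $Q_i$ leading to it, and let the new $Q_i$ be the tail of $Q'$ from the end of the path. This realizes a move.
- If $Q'$ carries pebble $j$, add the same vertices to $B_i$ except the last one. Add to $B_j$ the segment of $Q_j$ up to that last vertex, and shorten $Q_i$ and $Q_j$ accordingly. This makes $B_i$ and $B_j$ adjacent.

By Step 1, if $H(\mathcal R)$ has a $q$-siding, we can enlarge the sets $B_i$ to obtain a frame in which they are pairwise adjacent. Starting from single vertices gives a $K_q$ minor.

*Step 3: changing the family.* Consider any $q$-frame and any family $\mathcal R$ of at least $q$ disjoint rays in $\omega$. We claim that the $B_i$ can be enlarged so that the $Q_i$ become tails of distinct members of $\mathcal R$.

Shorten the rays of $\mathcal R$ so that they avoid $\bigcup_jB_j$. For each $i$ and each $Q\in\mathcal R$, choose $q$ disjoint paths from $Q_i$ to $Q$ avoiding $\bigcup_jB_j$. Let $W$ consist of all these paths and of initial segments of the $Q_i$ that reach them. Choose $r_Q\in Q$ so that the tail of $Q$ from $r_Q$ avoids $W$, and let $W'$ be the union of $W$ and the initial segments ending at the $r_Q$.

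A set of fewer than $q$ vertices misses the segment of some $Q_i$, the segment of some $Q$, and one of the $q$ paths between them. By Menger's theorem, $W'$ therefore contains $q$ disjoint paths from the starting vertices of the $Q_i$ to the vertices $r_Q$. Add these paths to the $B_i$, and continue along the tails from their endpoints. This proves the claim.

Finally, suppose that sidings of all orders occur. Given a $q$-frame, apply Step 3 to a family with a $(q+1)$-siding. Take a far tail of an unused ray as $Q_{q+1}$, with $B_{q+1}$ its first vertex, and apply Step 2. Iterating, the increasing unions of the sets $B_i$ form a $K_\infty$ minor. ∎

**Lemma 3.4.** *Let $H$ be a finite connected graph with no $q$-siding. Then its degrees are at most $2q$. Moreover, all but at most $4q^2+4q$ of its vertices lie on a path, possibly empty, whose vertices have degree at most $2$ in $H$.*

*Proof.* A vertex of degree $2q+1$ or more gives a siding. Let $\mathcal T$ be a spanning tree. Call $v$ *central* if two components of $\mathcal T\setminus v$ have at least $q$ vertices each. A central vertex has degree $2$ in $\mathcal T$, since a third component would give a siding. Every vertex between two central vertices is central. Hence the central vertices form a path $v_1,\dots,v_m$.

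We bound the number of other vertices. If $m\ge1$, removing the path leaves two subtrees. Let $w$ be the vertex of one of them adjacent to the path. The component of $\mathcal T\setminus w$ containing the path has at least $q$ vertices, and $w$ is not central, so the other components have fewer than $q$ vertices. Thus each subtree has at most $1+(2q-1)(q-1)\le2q^2$ vertices. If $m=0$, choose $w$ so that every component of $\mathcal T\setminus w$ has at most $|H|/2$ vertices. Then $|H|\le1+|H|/2+2q(q-1)$. In both cases at most $4q^2$ vertices are not central.

It remains to show that $v_i$ has degree $2$ in $H$ when $2q\le i\le m-2q+1$. Suppose it has a third neighbour $u$, and let $X=\{v_{i-q},\dots,v_{i-1}\}$. If $u\notin\{v_{i-q},\dots,v_{i+q}\}$, then $s=u$ and $Y=\{v_{i+1},\dots,v_{i+q}\}$ give a siding at $v_i$. Otherwise, by symmetry, $u=v_j$ with $i+2\le j\le i+q$. Then $s=v_{i+1}$ and $Y=\{v_j,\dots,v_{j+q-1}\}$ give a siding at $v_i$. ∎

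## 4. The Martin boundary

In this section $G$ has no $K_\infty$ minor. Fix an end $\omega$. By Lemma 3.3 there is $q$ such that no ray graph in $\omega$ has a $q$-siding. This $q$ does not depend on the chain, and if $G$ has no $K_t$ minor we take $q=t$.

Write $Z=\mathcal Z_\omega$. For finite $T\subset Z$, let $H_T$ be the ray graph of $\{R_\alpha:\alpha\in T\}$, regarded as a graph on $T$. By Lemma 3.1,
$$\text{for }T_0\subset T,\text{ each edge of }H_{T_0}\text{ comes from a path in }H_T\text{ with no inner vertex in }T_0. \tag{4.1}$$

### 4.1. Sectors

For finite $S\subset Z$, the *sectors* of $S$ are the classes into which $Z\setminus S$ is divided by equivalence of the rays $R_\alpha$ with respect to $\{R_\gamma:\gamma\in S\}$. There are finitely many, by Lemma 3.1, since every $H_T$ is connected with degrees at most $2q$. For a sector $J$, put
$$O(J)=\{h\in\mathcal M_\omega:\mu_h(J)>0\}.$$

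**Lemma 4.1.** *The sets $O(J)$, as $J$ ranges over the sectors of $S$, are disjoint and open in $\mathcal M_\omega$.*

*Proof.* Choose a finite set $A$ so that rays from different sectors have tails in different components of $G\setminus B$, where $B=A\cup\bigcup_{\gamma\in S}R_\gamma$. Let $C$ be the component belonging to $J$, and let $h\in O(J)$.

Since $h\notin S$, it is not a limit of vertices of $B$. By Lemma 2.2, it is not a limit of vertices in the other components of $G\setminus B$. So $h$ has an open neighbourhood $U$ in $\widehat V$ with $U\cap V\subset C$. We may take $U$ disjoint from the compact set $\operatorname{conv}S$.

Every $h'\in U\cap\mathcal M_\omega$ is a limit of vertices of $C$. By Lemma 2.2 and Corollary 2.3, $\mu_{h'}$ is carried by $S\cup J$, and it is not carried by $S$. So $h'$ lies in $O(J)$ and in no other such set. ∎

In particular every sector $J=O(J)\cap Z$ is open in $Z$. For $h\in\mathcal M_\omega$, let $\operatorname{supp}h$ be the support of $\mu_h$ in the separable metric space $Z$.

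**Lemma 4.2.** *Two distinct points of $\operatorname{supp}h$ are adjacent in every $H_T$ that contains them. Hence $\operatorname{supp}h$ is finite. If it has at least $m\ge2$ points, then $G$ has a $K_{m,\infty}$ minor.*

*Proof.* Let $\alpha,\beta\in T\cap\operatorname{supp}h$. The sectors of $T\setminus\{\alpha,\beta\}$ containing $\alpha$ and $\beta$ are open, so both have positive $\mu_h$-measure. By Lemma 4.1 they coincide, which means that $\alpha$ and $\beta$ are adjacent. The degree bound now gives $|\operatorname{supp}h|\le2q+1$. So each point of the support is an atom.

Let $T\subset\operatorname{supp}h$ have $m$ points, and shorten the corresponding rays to make them disjoint. Let $y_n\to h$, let $A$ be finite, and put $B=A\cup\bigcup_{\gamma\in T}R_\gamma$. Since $h\notin T$, for large $n$ the vertex $y_n$ lies in a component $C_n$ of $G\setminus B$.

Suppose that, for some $\alpha\in T$, infinitely many $C_n$ have no neighbour in $R_\alpha\setminus A$. These $C_n$ are then components of the complement of $A\cup\bigcup_{\gamma\in T\setminus\{\alpha\}}R_\gamma$, and none contains a tail of $R_\alpha$. Lemma 2.2, applied to their union, gives $\mu_h(\{\alpha\})=0$, a contradiction.

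So for large $n$, $C_n$ contains a finite connected set adjacent to all $m$ rays. As $A$ was arbitrary, there are infinitely many disjoint such sets. ∎

### 4.2. Ordering the boundary

Call a totally ordered set $I\subset Z$ *linear* if the following holds for every finite $T\subset Z$. Whenever $\gamma\in T\cap I$ has a predecessor and a successor in $T\cap I$, it has no other neighbours in $H_T$.

Let $\Lambda(I)$ be the set of $h\in\mathcal M_\omega$ whose support is one point of $I$ or two consecutive points of $I$. We extend the order to $\Lambda(I)$ by placing the mixtures of consecutive points $\alpha<\beta$ between them, ordered by the weight of $\beta$. We write $(\alpha,\beta)$ and $[\alpha,\beta]$ for intervals of $I$.

**Lemma 4.3.** *Let $I$ be linear.*

1. *For $\alpha<\beta$ in $I$, the set $O(\alpha,\beta)$ of those $h$ whose support meets $(\alpha,\beta)$ is open in $\mathcal M_\omega$.*
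2. *For $h\le h'$ in $\Lambda(I)$, the set $\{y\in\Lambda(I):h\le y\le h'\}$ is compact.*

*Proof.* If $\gamma\in(\alpha,\beta)$ and $\delta\in Z\setminus[\alpha,\beta]$, then $\gamma$ and $\delta$ are not adjacent in $H_{\{\alpha,\beta,\gamma,\delta\}}$. So $(\alpha,\beta)$ and $Z\setminus[\alpha,\beta]$ are unions of sectors of $\{\alpha,\beta\}$. Lemma 4.1 gives (1). It also shows that
$$K(\alpha,\beta)=\{h\in\mathcal M_\omega:\operatorname{supp}h\subset[\alpha,\beta]\}$$
is closed.

Suppose that $I$ has a point $b>\beta$. We claim that $K(\alpha,\beta)=\Lambda([\alpha,\beta])$. Let $\gamma<\delta$ lie in the support of some $h\in K(\alpha,\beta)$. If there were $\lambda\in(\gamma,\delta)$, then $\delta$ would not be adjacent to $\gamma$ in $H_{\{\gamma,\lambda,\delta,b\}}$, contrary to Lemma 4.2. So any two points of the support are consecutive, which proves the claim. The same holds if $I$ has a point below $\alpha$.

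It follows that $\Lambda([\alpha,\beta])$ is always compact. It equals $K(\alpha,\beta)$ if $\alpha$ and $\beta$ are consecutive, and otherwise it equals $K(\alpha,\gamma)\cup K(\gamma,\beta)$ for any $\gamma\in(\alpha,\beta)$. The set in (2) is a union of at most one such set, or a single point, and at most two sets obtained by intersecting $\mathcal M_\omega$ with a closed line segment. ∎

**Lemma 4.4.** *Let $Y$ be a separable metric space with a total order. Suppose that the sets $\{y\le h\}$ and $\{y\ge h\}$ are closed, and that all closed order intervals are compact. Then there is an increasing homeomorphism of $Y$ onto a subset of $\mathbb R$.*

*Proof.* By Debreu's theorem [9], a totally ordered second countable space in which the sets $\{y\le h\}$ and $\{y\ge h\}$ are closed admits a continuous strictly increasing function $\varphi:Y\to\mathbb R$. If $\varphi(h_n)\to\varphi(h)$, then the $h_n$ eventually lie in a fixed closed interval containing $h$. On this compact set $\varphi$ is a homeomorphism, so $h_n\to h$. ∎

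### 4.3. Proofs of the main theorems

*Proof of Theorem 1.1.* For finite $T\subset Z$, let $\mathcal L_T$ be the set of ordered subsets $L\subset T$ that omit at most $4q^2+4q$ points of $T$ and satisfy the linearity condition for all subsets of $T$. By (4.1), the path given by Lemma 3.4 for $H_T$ belongs to $\mathcal L_T$. The sets $\mathcal L_T$ are thus finite and nonempty, and they form an inverse system under restriction. Their inverse limit is therefore nonempty. This gives a linear set $L\subset Z$ with $|Z\setminus L|\le4q^2+4q$.

If $|L|\le3$, take $F=Z$. Otherwise let $L^\circ$ be $L$ without its first and last elements, if these exist, and take $F=Z\setminus L^\circ$. In both cases $|F|\le4(q+1)^2$. In the first case $\mathcal M_\omega\subset\operatorname{conv}F$, so we consider the second.

Let $Y=\mathcal M_\omega\setminus\operatorname{conv}F$ and $h\in Y$. The support of $h$ contains some $\gamma\in L^\circ$. By Lemma 4.2 and linearity, any other point of the support is the immediate predecessor or the immediate successor of $\gamma$ in $L$. These cannot both belong to the support. Indeed, since $|L|\ge4$, one of them would lie in $L^\circ$, and the same reasoning applied to it would exclude the other. This proves (2). It also shows that $Y$ is $\Lambda(L)$ without the first and last elements of $L$.

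By Lemma 4.3, the closed intervals of $Y$ are compact, and the sets $O(a,b)$ with $a<b$ in $L$ form an open cover of $Y$. For $h\in Y$, the set $\{y\le h\}$ meets $O(a,b)$ in the same points as $\{y\in\Lambda(L):a\le y\le h\}$, which is compact or empty. So $\{y\le h\}$ is closed in $Y$, and likewise $\{y\ge h\}$. Lemma 4.4 gives (1). ∎

*Proof of Theorem 1.2.* A graph with no $K_{k+1,\infty}$ minor has no $K_\infty$ minor, so this section applies to each of its ends. Part (1) is contained in Lemma 4.2.

(2) Suppose that uncountably many ends $\omega$ carry $k+1$ distinct minimal points. For each such end, choose disjoint neighbourhoods $U_0,\dots,U_k$ of these points from a countable base of $\widehat V$. Choose also tails $Q_i^\omega\subset U_i$ of the corresponding rays, starting at vertices $v_i$. The sets $U_i$ and the vertices $v_i$ are the same for all ends in some uncountable set $\Omega_0$.

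We construct finite connected sets $B_i\subset U_i$, initially $\{v_i\}$, finite connected sets $D_1,D_2,\dots$, and uncountable sets $\Omega_0\supset\Omega_1\supset\cdots$. The rays of each end in $\Omega_n$ will avoid $D_1,\dots,D_n$.

Given $\Omega_n$, pick $\omega\in\Omega_n$. Let $C_r$ be the component belonging to $\omega$ of the complement of the ball of radius $r$ about $o$. The $k+1$ rays of any other end avoid $C_r$ for all large $r$. So for large $r$, the set $\Omega_{n+1}$ of ends in $\Omega_n$ whose rays avoid $C_r$ is uncountable, and $C_r$ avoids all the finite sets built so far. Add to $B_i$ the part of $Q_i^\omega$ before its first vertex in $C_r$. Let $D_{n+1}\subset C_r$ be a finite connected set containing these $k+1$ first vertices.

The final sets $B_i$ and $D_n$ are disjoint and form a $K_{k+1,\infty}$ minor, a contradiction.

(3) We use two facts from [14, Theorems III 2 and VI 7]. A separable metric space that is a countable union of closed sets of dimension at most $d$ has dimension at most $d$. For a continuous map between compact metric spaces, the dimension of the domain is at most that of the target plus the largest dimension of a fibre. The space of ends is zero-dimensional, so by Corollary 2.3 it suffices to bound $\dim\mathcal M_\omega$.

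If $k=1$, Lemma 3.2 shows that every $H_T$ has degrees at most $1$. So $|Z|\le2$, and $\mathcal M_\omega=Z$ by (1). Now let $k\ge2$, and take $F$ from Theorem 1.1. By (1), the compact set $\mathcal M_\omega\cap\operatorname{conv}F$ lies in the $(k-1)$-skeleton of a simplex. Its complement in $\mathcal M_\omega$ is a countable union of compact sets that embed in $\mathbb R$. Hence $\dim\mathcal M_\omega\le k-1$.

(4) If $|Z|\le2$, then $\mathcal M_\omega$ lies in a segment, so assume that $|Z|\ge3$. By Lemma 3.2, every $H_T$ is a path or a cycle. By (4.1), $T$ therefore has a cyclic order such that, for each $T_0\subset T$, the edges of $H_{T_0}$ join cyclically consecutive points of $T_0$. Passing to an inverse limit as before, we obtain a cyclic order on $Z$ with this property for all finite subsets.

Three distinct points of $Z$ divide it into closed arcs $I_1,I_2,I_3$, each of which is linear. By (1) and Lemma 4.2, the support of any $h\in\mathcal M_\omega$ is one point or two cyclically consecutive points. So $\mathcal M_\omega$ is the union of the sets $\Lambda(I_j)$, and these meet only at the three chosen points.

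By Lemmas 4.3 and 4.4, each $\Lambda(I_j)$ is compact and has an increasing embedding into a closed third of the circle, taking its extreme points to the endpoints. The three embeddings combine into a continuous injection of the compact set $\mathcal M_\omega$ into the circle. ∎

*Proof of Theorem 1.7.* Let $\phi:V(G')\to V(G)$ be a rough isometry. Assign each vertex of $G$ to the nearest point in the image of $\phi$, breaking ties by a fixed enumeration. The resulting cells are connected and have bounded radius. Contract each cell to a vertex, label it by one preimage of its centre, and attach the other preimages to it as leaves.

This gives a locally finite graph $G''$ on $V(G')$ whose metric is bi-Lipschitz equivalent to that of $G'$. In particular the two graphs have the same ends. Neither contracting nor adding leaves creates any of the minors excluded in Theorems 1.1 and 1.2. The given chain is a coarse chain on $G''$, and the proofs above apply to it. ∎

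## 5. Large boundaries

*Proof of Theorem 1.3.* Let the index $i$ range over $\{0,\dots,k\}$ in the first case and over $\{0,1,2,\dots\}$ in the second.

*Step 1: the configuration.* We claim that $G$ contains disjoint rays $Q_i$ and finite connected sets $D_1,D_2,\dots$, disjoint from each other and from the rays, such that $D_n$ has a neighbour $z_{n,i}\in Q_i$ for each index $i\le n$.

The minor provides such a configuration with connected sets $B_i$ in place of the rays. By local finiteness, infinitely many vertices of $B_i$ are of the form $z_{n,i}$. The star–comb lemma [10, Lemma 8.2.2] states that a connected locally finite graph with infinitely many marked vertices contains a ray with infinitely many disjoint, possibly trivial, paths to marked vertices. Apply it in $B_0,B_1,\dots$ in turn, passing to a subsequence of the $D_n$ each time, and take a diagonal subsequence. Adding to each $D_n$ its paths, without their endpoints on the rays, proves the claim.

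*Step 2: the conductances.* Let $t^{(1)},t^{(2)},\dots$ be a list of the nonzero, finitely supported vectors with nonnegative rational entries. We arrange that each appears infinitely often and that $t^{(n)}$ is supported on indices $i\le n$. Fix $y_n\in D_n$, and choose conductances in the following order.

- The $j$th edge of each $Q_i$ receives conductance $2^{j^2}$. For a vertex $z$ on a ray, let $\kappa(z)$ be the conductance of the ray edge leading forward from $z$.
- For each $i$ with $t_i^{(n)}>0$, one edge from $D_n$ to $z_{n,i}$ receives conductance $\delta_nt_i^{(n)}\kappa(z_{n,i})$. We call these edges *links*. Here $\delta_n>0$ is so small that each of these conductances is at most $1/\deg(z_{n,i})$.
- Every other edge that is not contained in some $D_n$ receives a small positive conductance. We require that the non-ray edges at each ray vertex have total conductance at most $1$. We also require that the edges leaving $D_n$, other than its links, have total conductance at most $\delta_n/n$.
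- The edges inside $D_n$ receive conductances so large that, from each $v\in D_n$, the probability $a_n(v)$ of hitting $y_n$ before leaving $D_n$ is at least $1-1/n$.

*Step 3: the Martin kernels.* From the $j$th vertex of a ray, the walk steps forward with probability $1-O(4^{-j})$. So the walk is transient. Let $u_i(x)$ be the probability that the walk from $x$ eventually steps forward along $Q_i$ forever. The $u_i$ are positive harmonic functions with $\sum_iu_i\le1$.

As $z\to\infty$ along $Q_i$, we have $u_i(z)\to1$ and $g(z,z)\to1$. Moreover $\mathbb P_x(\text{hit }z)\to u_i(x)$. The lower bound here follows from Fatou's lemma, and the upper bound from $\mathbb P_x(\text{hit }z)\,u_i(z)\le u_i(x)$.

Let $c(y)$ be the total conductance at $y$, and let $\tilde g(x,y)=g(x,y)/c(y)$, which is symmetric. Since $\kappa(z)/c(z)\to1$, we get
$$\kappa(z)\,\tilde g(z,x)\to u_i(x)\qquad\text{as }z\to\infty\text{ along }Q_i. \tag{5.1}$$

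Let $\tilde g_n$ be the corresponding symmetric Green function of the walk killed on leaving $D_n$. Then $\tilde g_n(y_n,v)=a_n(v)\tilde g_n(y_n,y_n)$. For $x\notin D_n$, decomposing at the first exit from $D_n$ gives
$$\frac{\tilde g(y_n,x)}{\tilde g_n(y_n,y_n)}=\sum_{v\in D_n,\ w\notin D_n}a_n(v)\,c(v,w)\,\tilde g(w,x).$$
The edges that are not links contribute at most $(\delta_n/n)\,\tilde g(x,x)$. Let $n\to\infty$ along the indices with $t^{(n)}=t$. By (5.1), the right-hand side divided by $\delta_n$ tends to $\sum_it_iu_i(x)$. Therefore
$$M_{y_n}\longrightarrow\frac{\sum_it_iu_i}{\sum_it_iu_i(o)}.$$

Since $\mathcal M$ is closed, it contains
$$h_s=\frac{u_0+\sum_{i\ge1}s_iu_i}{u_0(o)+\sum_{i\ge1}s_iu_i(o)}$$
for every $s$ in $[0,1]^k$, or in $[0,1]^{\mathbb N}$ in the second case. The map $s\mapsto h_s$ is continuous by dominated convergence. It is injective, because $s_i$ is the ratio of the limits of $h_s$ along $Q_i$ and along $Q_0$. ∎

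## 6. The Poisson boundary

*Proof of Theorem 1.5.* Trajectories converging to different points of $\mathcal M$ share finitely many vertices. So let $\alpha=\beta$.

The event that two trajectories share infinitely many vertices is invariant in each of them separately. Applying the zero–one law to one trajectory and then to the other shows that it has probability $0$ or $1$. Suppose the probability is $0$. Take $n$ independent $\alpha$-processes, and let $Q_1,\dots,Q_n$ be their loop erasures. These are rays in the end $\pi(\alpha)$, and any two share finitely many vertices.

Condition on the last $n-2$ trajectories and fix a finite set $A$. The first trajectory eventually stays in one component of $G\setminus(A\cup Q_3\cup\dots\cup Q_n)$. This component is an invariant random variable, so it is almost surely constant. The second trajectory has the same law, so it ends in the same component. As there are countably many sets $A$, the rays $Q_1$ and $Q_2$ are almost surely adjacent in the ray graph.

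By symmetry the ray graph is complete. Since $n$ is arbitrary, sidings of every order occur, and Lemma 3.3 gives a $K_\infty$ minor. This is a contradiction.

For the last assertion, note that two independent trajectories share infinitely many vertices with probability $(\mu_1\times\mu_1)(\{\alpha=\beta\})$. This equals $1$ exactly when $\mu_1$ is a point mass. ∎

*Proof of Theorem 1.6.* We use the theorem of Ancona, Lyons and Peres [1, Theorem 1.1]: on a transient graph, a function of finite Dirichlet energy converges almost surely to a finite limit along the random walk. The radii $r_v$ are square-summable and the degrees are bounded. So both coordinates of the centres have finite energy, and $X_\infty$ exists. It is an accumulation point of the centres. In particular it is not inside any circle, and it can lie on an edge of the straight-line drawing only at a point of tangency.

*No atoms.* This is the usual extremal length argument; compare [13] and [2, Section 5]. Fix an accumulation point $\xi$. Let $\varphi_\rho(w)$ be $2-|w-\xi|/\rho$, truncated to $[0,1]$. Put $m_v=\min(r_v,4\rho)$ if the disc of $v$ meets $B(\xi,2\rho)$, and $m_v=0$ otherwise.

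Each such disc contains a disc of radius $m_v$ lying in $B(\xi,10\rho)$, so $\sum_vm_v^2\le100\rho^2$. Across an edge $uv$, the function $\varphi_\rho$ changes by at most $(m_u+m_v)/\rho$. Hence its energy is bounded uniformly in $\rho$.

For small $\rho$, an edge passing through $\xi$ does not contribute to this energy. Only finitely many edges are longer than $\rho/2$, so the contributing edges stay a positive distance from $\xi$. We can therefore choose $\rho_j\to0$ so that no edge contributes to two of the functions $\varphi_{\rho_j}$. Then $\sum_j\varphi_{\rho_j}/j$ has finite energy and tends to infinity at $\xi$. So $\mathbb P(X_\infty=\xi)=0$.

*The fibres.* For $\mu_1$-almost every $\alpha$, the $\alpha$-process converges in the plane. By the zero–one law its limit is a constant $\xi(\alpha)$, which is a Borel function of $\alpha$. As in Lemma 2.1, we obtain a ray that converges to $\alpha$ in $\widehat V$ and to $\xi(\alpha)$ in the plane.

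We claim that only countably many points of the plane have three preimages under $\xi$. The argument is a form of Moore's triod theorem [17]. Suppose there are uncountably many. Discarding the points of tangency, we may assume that none lies on the drawing.

For each such point, choose disjoint neighbourhoods $U_1,U_2,U_3$ of three preimages from a countable base of $\widehat V$, and tails of the corresponding rays inside them. Some three distinct points $\xi_1,\xi_2,\xi_3$ have the same sets $U_i$ and the same starting vertices $v_i$ for these tails.

Thus $U_i$ contains three rays from $v_i$, converging in the plane to $\xi_1$, $\xi_2$ and $\xi_3$. Their union contains three rays with the same limits that share their first vertex and are otherwise disjoint. The nine rays obtained for $i=1,2,3$, drawn with straight edges and completed by their limit points, form a plane embedding of $K_{3,3}$. This is impossible, and the claim follows.

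The law of $X_\infty$ has no atoms. So, on a Borel set of full $\mu_1$-measure, the map $\xi$ is at most two-to-one. By the Lusin–Novikov theorem [16, Theorem 18.10], this set splits into Borel sets $Z_1,Z_2$ on each of which $\xi$ is injective. An injective Borel map between standard Borel spaces has a Borel inverse on its image. Hence every bounded Borel function on $Z_i$ has the form $f_i\circ\xi$.

Let $\mathcal E$ be the event that the limit of the walk in $\widehat V$ lies in $Z_1$. Every bounded harmonic function is the expectation of a bounded Borel function of that limit, and the theorem follows. ∎

## References

[1] A. Ancona, R. Lyons and Y. Peres. Crossing estimates and convergence of Dirichlet functions along random walk and diffusion paths. *Ann. Probab.* 27 (1999), 970–989.

[2] O. Angel, M. T. Barlow, O. Gurel-Gurevich and A. Nachmias. Boundaries of planar graphs, via circle packings. *Ann. Probab.* 44 (2016), 1956–1984.

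[3] O. Angel, T. Hutchcroft, A. Nachmias and G. Ray. Unimodular hyperbolic triangulations: circle packing and random walk. *Invent. Math.* 206 (2016), 229–268.

[4] I. Benjamini, N. Curien and A. Georgakopoulos. The Liouville and the intersection properties are equivalent for planar graphs. *Electron. Commun. Probab.* 17 (2012).

[5] I. Benjamini and O. Schramm. Harmonic functions on planar and almost planar graphs and manifolds, via circle packings. *Invent. Math.* 126 (1996), 565–587.

[6] I. Benjamini and O. Schramm. Random walks and harmonic functions on infinite planar graphs using square tilings. *Ann. Probab.* 24 (1996), 1219–1238.

[7] C. J. Bishop. A characterization of Poissonian domains. *Ark. Mat.* 29 (1991), 1–24.

[8] N. Bowler, C. Elbracht, J. Erde, J. P. Gollin, K. Heuer, M. Pitz and M. Teegen. Ubiquity of graphs with nowhere-linear end structure. *J. Graph Theory* 103 (2023).

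[9] G. Debreu. Continuity properties of Paretian utility. *Internat. Econom. Rev.* 5 (1964), 285–293.

[10] R. Diestel. *Graph Theory*, 5th ed. Springer, 2017.

[11] E. B. Dynkin. The boundary theory of Markov processes (discrete case). *Uspekhi Mat. Nauk* 24 (1969), 3–42.

[12] A. Georgakopoulos. The boundary of a square tiling of a graph coincides with the Poisson boundary. *Invent. Math.* 203 (2016), 773–821.

[13] Z.-X. He and O. Schramm. Hyperbolic and parabolic packings. *Discrete Comput. Geom.* 14 (1995), 123–149.

[14] W. Hurewicz and H. Wallman. *Dimension Theory*. Princeton Univ. Press, 1941.

[15] T. Hutchcroft and Y. Peres. Boundaries of planar graphs: a unified approach. *Electron. J. Probab.* 22 (2017).

[16] A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.

[17] R. L. Moore. Concerning triods in the plane and the junction points of plane continua. *Proc. Natl. Acad. Sci. USA* 14 (1928), 85–88.

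[18] M. A. Picardello and W. Woess. Martin boundaries of random walks: ends of trees and groups. *Trans. Amer. Math. Soc.* 302 (1987), 185–205.

[19] W. Woess. *Random Walks on Infinite Graphs and Groups*. Cambridge Univ. Press, 2000.
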